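\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title[A short proof of the ergodic closing lemma]{A short proof of the ergodic closing lemma for polynomial automorphisms of $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cd}{{\cc^2}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\Int}{Int}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{abstract}
We give a short proof of Dujardin's theorem that, for a dissipative polynomial automorphism of $\cd$, every invariant measure on the Julia set is carried by the closure of the saddle periodic points. One elementary statement about holomorphic disks replaces both the theory of hedgehogs and the study of measures charging a curve.
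\end{abstract}

\maketitle

\section{Introduction and results}

Throughout this note $f$ is a polynomial automorphism of $\cd$ with non-trivial dynamics (that is, with positive entropy) which is dissipative: $\abs{\jac(f)}<1$. Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit respectively, and put $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. The Julia set $J$ contains the closure $J^*$ of the saddle periodic points. Hubbard asked whether $J=J^*$. This is known under various hyperbolicity assumptions \cite{bs1, saddle, gp, lp}. Motivated in part by work of Crovisier and Pujals \cite{cp}, Dujardin showed that invariant measures never distinguish the two sets.

\begin{thm}[Dujardin \cite{closing}]\label{thm:main}
If $\nu$ is an $f$-invariant probability measure supported on $J$, then $\supp(\nu)\subset J^*$.
\end{thm}

Our purpose is to give a simpler proof. As in \cite{closing}, the theorem has two consequences. The first holds because the $\omega$-limit set $\omega(p)$ of a point $p\in J^+$ is a non-empty compact invariant subset of $J$, and so carries an invariant measure.

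\begin{cor}
For every $p\in J^+$, the set $\omega(p)$ meets $J^*$.
\end{cor}

The second incorporates the known description of recurrence in the Fatou set.

\begin{thm}[\cite{closing}]\label{thm:precise}
An ergodic $f$-invariant probability measure on $\cd$ is
\begin{enumerate}[(i)]
\item carried by an attracting or semi-Siegel cycle, or
\item the Haar measure of a cycle of circles in a periodic rotation domain, or
\item supported in $J^*$.
\end{enumerate}
\end{thm}

We start as in \cite{closing}: if Theorem \ref{thm:main} fails, then the stable manifold of a typical point is crossed by a holomorphic disk contained in $K^+$. From there, the original proof distinguishes three situations. Semi-parabolic points are treated with Ueda's normal form \cite{ueda}, and semi-Cremer points with the hedgehog theory of Firsova, Lyubich, Radu and Tanase \cite{flrt, lrt}. A non-atomic measure is shown to charge a curve, which is extended to an invariant Riemann surface, identified as a rotation surface, and finally shown to carry a dominated splitting.

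We replace all of this by Proposition \ref{prop:collapse}: \emph{if a disk in $K^+$ contains a point whose orbit accumulates only on $J$, then some subsequence of iterates collapses the disk to a point.} No measure or invariant curve is involved in this statement, and its proof uses only normal families, the inverse function theorem and the maximum principle. It then takes a few lines to see that collapse is impossible, whether or not $\nu$ is atomic. We also ask less of the stable manifolds of $\nu$. Their local existence is enough: we need neither their continuity on Pesin blocks, nor their uniformization by $\cc$, nor any transversality.

\medskip

\noindent{\bf Credits.} Besides the starting point, three ideas are adapted from \cite{closing}: that dissipation forces contraction transverse to a curve which is not itself contracted (used there along an invariant annulus; compare \cite[\S 5]{bs2}), that near a fixed point one should follow a Taylor coefficient of the iterated disk, and that a constant limit creates an atom. Lemma \ref{lem:disks} is a weak variant of intersection results of Bedford, Lyubich and Smillie \cite[\S 9]{bls} and of Dujardin and Lyubich \cite[\S 5]{dl}, which are quoted in \cite{closing}. We prove it here, by their method. The new ingredient is Proposition \ref{prop:collapse}.

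\section{Proofs}

\subsection{Preliminaries}

By \cite{fm} we may assume that $f$ is a composition of H\'enon maps, of degree $d\geq 2$. We use the following basic facts \cite{fm, bs1, bls}. The forward orbit of a compact subset of $K^+$ is bounded, and so is the backward orbit of a compact subset of $K^-$. Dissipativity gives $K^-=J^-$. The Green functions $G^\pm\geq 0$ are continuous and plurisubharmonic (psh), vanish exactly on $K^\pm$, and satisfy $G^\pm\circ f^{\pm1}=d\cdot G^\pm$. With $T^\pm=dd^cG^\pm$, the measure $T^+\wedge T^-$ has support $J^*$.

A \emph{disk} is the image of a holomorphic embedding $\iota:\dd\to\cd$ (not assumed proper). We quote three classical theorems, all of which also underlie \cite{closing}.

\begin{enumerate}
\item[(A)] \emph{Stable manifolds} (\cite{fhy}; see also \cite[\S 2]{bls}). Let $\nu$ be an ergodic probability measure with compact support, and let $E^s(p)$ be the sum of the Oseledets subspaces with negative exponent. Through $\nu$-almost every $p$ there is a local complex submanifold $W_p$, with tangent space $E^s(p)$ at $p$, such that $\norm{f^n(t)-f^n(p)}\to0$ exponentially fast for every $t\in W_p$.

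\item[(B)] \emph{Equidistribution} \cite[\S 1]{bs3}. Let $\iota$ parameterize a disk and let $\chi\geq0$ be a test function on $\dd$. For every continuous $(1,1)$-form $\alpha$ with compact support in $\cd$,
$$d^{-n}\int\chi\,(f^{-n}\circ\iota)^*\alpha\longrightarrow c\int T^+\wedge\alpha,\quad\text{where } c=\int\chi\, dd^c(G^-\circ\iota).$$

\item[(C)] \emph{A laminar piece of $T^-$} \cite[\S 8]{bls}. There are an open set $B\subset\cd$, identified with $\dd^2$ by holomorphic coordinates $(x,y)$, and a finite positive measure $m$ on the space of holomorphic functions $\gamma:\dd\to\dd$, such that the current $S=\int[\Gamma_\gamma]\,dm(\gamma)$ satisfies $S\leq T^-$ and $S\wedge T^+\neq0$ in $B$. Here $\Gamma_\gamma=\set{y=\gamma(x)}$.
\end{enumerate}

The last two serve only to produce disks in $K^+$.

\begin{lem}\label{lem:disks}
There is a countable family $\mathcal D$ of disks contained in $K^+$ with the following property. If $W\subset K^+\setminus J^*$ is a disk on which $G^-$ is not harmonic, then $W\cap\Delta$ has an isolated point for some $\Delta\in\mathcal D$.
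\end{lem}

\begin{proof}
Since $\int T^+\wedge[\Gamma_\gamma]\,dm(\gamma)\leq T^+\wedge T^-$, the function $G^+$ is harmonic on $\Gamma_\gamma\setminus J^*$ for $m$-almost every $\gamma$. Choose a countable set $\Sigma$ of such $\gamma$, dense in $\supp(m)$ for locally uniform convergence. Consider the graphs of the $\gamma\in\Sigma$ over the round subdisks of $\dd$ with rational center and radius, together with their forward images. Let $\mathcal D$ consist of those which lie in $K^+$.

The psh function $u(x,y)=\int\log\abs{y-\gamma(x)}\,dm(\gamma)$ is a potential of $S$. As $S\leq T^-$, we have $G^-=u+v$ in $B$ with $v$ psh. Both terms are upper semicontinuous and their sum is continuous, so $u$ is continuous. Fix a test function $\theta\geq 0$ on $B$ with $\int\theta\,S\wedge T^+>0$.

Let $\iota$ parameterize $W$, choose $\chi$ so that $c>0$ in (B), and put $\iota_n=f^{-n}\circ\iota$ and $\theta_n=\theta\circ\iota_n$. Then
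$$d^{-n}\int(u\circ\iota_n)\,dd^c(\chi\theta_n)=d^{-n}\int\chi\,\iota_n^*(u\,dd^c\theta)+O(d^{-n/2})\longrightarrow c\int\theta\,S\wedge T^+>0.$$
Indeed, the terms containing derivatives of $\chi$ are bounded by a constant times $d^{-n}(1+\norm{d\theta_n}_{L^2(\supp\chi)})$, and this norm is $O(d^{n/2})$ by (B), applied to $d\theta\wedge d^c\theta$ with a larger cutoff.

Thus for large $n$ the function $u\circ\iota_n$ is not harmonic on $\iota_n^{-1}(B)$. By Fubini's theorem its Laplacian is the $m$-integral of the zero divisors of the functions $(y-\gamma(x))\circ\iota_n$. Hence one of these functions, with $\gamma\in\supp(m)$, has an isolated zero, and by Hurwitz's theorem we can take $\gamma\in\Sigma$. This gives an isolated point $t$ of $W\cap f^n(\Gamma_\gamma)$. Since $t\in K^+\setminus J^*$, the restriction of $G^+$ to $f^n(\Gamma_\gamma)$ is harmonic near $t$ and vanishes at $t$. By the minimum principle it vanishes near $t$, so some neighborhood of $t$ in $f^n(\Gamma_\gamma)$ belongs to $\mathcal D$.
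\end{proof}

\subsection{Collapsing disks}

If $\phi:\dd\to K^+$ is holomorphic, the maps $f^n\circ\phi$, $n\geq0$, are locally uniformly bounded, hence form a normal family.

\begin{prop}\label{prop:collapse}
Let $\phi:\dd\to K^+$ be a holomorphic map such that $\omega(\phi(0))\subset J$. Then some subsequence of $(f^n\circ\phi)$ converges to a constant.
\end{prop}

We first consider disks whose derivative stays away from zero.

\begin{lem}\label{lem:thick}
Let $\psi:\dd\to K^+$ be holomorphic, $\psi_n=f^n\circ\psi$, and $z_0\in \dd$. If $\inf_{n\geq 0}\norm{\psi_n'(z_0)}>0$, then $\psi(z_0)\in\Int K^+$.
\end{lem}

\begin{proof}
We may assume $z_0=0$. Choose a bounded sequence of vectors $e_n$ with $\det(\psi_n'(0),e_n)=1$, and set $\Phi_n(z,w)=\psi_n(z)+we_n$. These maps are locally uniformly bounded and have Jacobian $1$ at the origin. By the Cauchy estimates and the inverse function theorem, they are injective on a fixed neighborhood of the origin, whose image under $\Phi_n$ contains a ball of fixed radius about $\psi_n(0)$. So the maps $g_n=\Phi_{n+1}^{-1}\circ f\circ\Phi_n$ are defined and uniformly bounded on a fixed bidisk. They fix the points $(z,0)$ and have Jacobian $\jac(f)$ at the origin. Therefore
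$$g_n(z,w)=\big(z+w\,a_n(z,w),\ w\,b_n(z,w)\big),\qquad b_n(0,0)=\jac(f).$$
Fix $\lambda$ with $\abs{\jac(f)}<\lambda<1$. By the Cauchy estimates there are $\delta\in(0,1)$ and $C\geq1$, independent of $n$, such that $\abs{b_n}\leq\lambda$ and $\abs{a_n}\leq(1-\lambda)C$ when $\abs z,\abs w<\delta$. On this set
$$\abs{z+wa_n}+C\abs{wb_n}\leq\abs z+C\abs w,$$
so every $g_n$ maps $V=\set{\abs z+C\abs w<\delta}$ into itself. Thus the sets $f^n(\Phi_0(V))\subset\Phi_n(V)$ are uniformly bounded, and the neighborhood $\Phi_0(V)$ of $\psi(0)$ lies in $K^+$.
\end{proof}

To reduce to this situation, we pass to a limit disk which is as ramified as possible.

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Let $\Lambda$ be the set of cluster values of $(f^n\circ\phi)$. It is a non-empty compact set of holomorphic maps $\dd\to K^+$. For $k\geq 0$ let
$$\Lambda_k=\set{\psi\in\Lambda:\ \psi'(z)=O(z^k)\text{ as }z\to0}.$$
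These sets are compact, decreasing, and stable under $\psi\mapsto f\circ\psi$. Suppose that $\Lambda$ contains no constant map. Then $\bigcap_k\Lambda_k=\emptyset$, so there is a largest $k$ with $\Lambda_k\neq\emptyset$. The continuous map $(\psi,z)\mapsto z^{-k}\psi'(z)$ on $\Lambda_k\times\dd$ has no zero on $\Lambda_k\times\set0$. By compactness it is bounded away from zero on $\Lambda_k\times\set{\abs z\leq r}$ for some $r\in(0,1)$.

Fix $\psi\in\Lambda_k$. All the maps $f^n\circ\psi$ belong to $\Lambda_k$, so by Lemma \ref{lem:thick} the compact set $\psi(\set{\abs z=r})$ lies in $\Int K^+$. Hence, for every small $v\in\cd$, the subharmonic function $z\mapsto G^+(\psi(z)+v)$ vanishes on the circle $\abs z=r$, and therefore at $0$. This says that $\psi(0)\in\Int K^+$, whereas $\psi(0)\in\omega(\phi(0))\subset J\subset\partial K^+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

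Suppose that the theorem fails. Since $J^*$ is closed and invariant, the ergodic decomposition provides an ergodic probability measure $\nu$ with $\nu(J\setminus J^*)=1$.

Let $p\in J\setminus J^*$ be a $\nu$-typical point and let $W_p\subset K^+$ be given by (A). The Lyapunov exponents add up to $\log\abs{\jac(f)}<0$, so $\dim W_p\geq1$. As $p\notin\Int K^+$, the dimension is exactly $1$. After shrinking, $W_p$ is a disk through $p$, disjoint from $J^*$ and as small as we wish.

The function $G^-$ is not harmonic on $W_p$. Otherwise, being zero at $p$, it would vanish on $W_p$. The maps $f^{-n}$ would then be locally uniformly bounded on $W_p$, and the Cauchy estimates would contradict the exponential growth of $df^{-n}_p$ on $E^s(p)$. So Lemma \ref{lem:disks} gives $\Delta\in\mathcal D$ and an isolated point $t$ of $W_p\cap\Delta$. Parameterize $\Delta$ by $\phi:\dd\to\Delta$ with $\phi(0)=t$. Since $\omega(t)=\omega(p)\subset J$, Proposition \ref{prop:collapse} shows that
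\begin{equation}\label{eq:collapse}
\text{some subsequence $(f^{n_j})$ converges to a constant, locally uniformly on $\Delta$.}
\end{equation}
We now derive a contradiction.

\subsubsection*{The atomic case}
Here $p$ is periodic. Replacing $f$ by an iterate from the outset, which does not change $K^\pm$, $J$ or $J^*$, we may assume that $p$ is fixed. One eigenvalue of $df_p$ has modulus less than $1$, the other one, $\kappa$, satisfies $\abs\kappa\geq1$, and $W_p$ is the local strong stable manifold. Take it so that $f(W_p)\subset W_p$ and $W_p=\set{x=0}$ in some local coordinates $(x,y)$. Near $W_p$ we then have $x\circ f=h\cdot x$, where $h$ is holomorphic, has no zero on $W_p$, and $h(p)=\kappa$.

As $t$ is isolated in $W_p\cap\Delta$, the function $x\circ\phi$ vanishes at $0$ to a finite order $k\geq1$. By induction,
$$x\circ f^n\circ\phi(z)=c_nz^k+O(z^{k+1}),\quad\text{with } c_0\neq0\text{ and } c_{n+1}=h(f^n(t))\,c_n.$$
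The factors $h(f^n(t))$ are non-zero and tend to $\kappa$ exponentially fast, so $\inf_n\abs{c_n}>0$. But the constant in \eqref{eq:collapse} must be $p$, so $x\circ f^{n_j}\circ\phi\to0$ uniformly near $0$ and $c_{n_j}\to0$, a contradiction.

\subsubsection*{The non-atomic case}
Since $\mathcal D$ is countable, the same disk $\Delta$ occurs for a set of points $p$ which is not $\nu$-negligible. Fix a sequence $(n_j)$ as in \eqref{eq:collapse} for this disk, and call the limit $q$. Each of these points $p$ is forward asymptotic to a point of $\Delta$, so the Borel set $A=\set{p: f^{n_j}(p)\to q}$ has positive measure. For every open ball $U$ centered at $q$, invariance and Fatou's lemma give
$$\nu(U)=\liminf_{j\to\infty}\nu(f^{-n_j}(U))\geq\nu(A).$$
Hence $q$ is an atom of $\nu$. This contradiction proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:precise}}

This deduction is the one in \cite{closing}. By Poincar\'e recurrence, an ergodic probability measure $\nu$ is carried by $K^+\cap K^-$, which is contained in $J\cup\Int K^+$ because $K^-=J^-$. If $\nu(J)=1$, Theorem \ref{thm:main} gives (iii). Otherwise $\nu$ charges a component $\Omega$ of $\Int K^+$, which must be periodic and recurrent. By \cite[\S 5]{bs2}, the orbits of the return map to $\Omega$ converge either to a sink, or to an invariant disk or annulus on which this map is conjugate to an irrational rotation; in the case of a disk, the center is a semi-Siegel point. Almost every point of $\Omega$ is recurrent, and so lies on this attractor. The ergodic measures of an irrational rotation are the Haar measures of the invariant circles and, for a disk, the Dirac mass at the center. So (i) or (ii) holds. \qed

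\end{document}
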